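\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=.75in,right=.75in,top=.75in,bottom=.75in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\ul{\mathrm{ul}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{Well-Posedness and Separation for the Cahn-Hilliard Equation with Logarithmic Potential and Infinite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cahn-Hilliard equation with logarithmic potential is considered in $\R^N$, $N\leq 3$, for initial data that neither decay nor are periodic. We prove that a uniformly local weak solution exists if and only if the averages of the data over balls of some fixed radius stay away from the pure phases. The solution is then global, unique, and bounded uniformly in time. In dimension $2$ it is strictly separated from the pure phases. It follows that, on a rectangle, the separation is independent of the width of the interfaces.
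\end{abstract}

\section{Introduction}

Phase separation in alloys, polymer blends, and battery electrodes creates interfaces that are often many orders of magnitude thinner than the sample. Seen from such an interface, the sample fills all of space and carries an infinite amount of energy. One therefore expects the behavior of a phase field model near a given point to be governed by local quantities, and not by the size of the sample or its total energy. For the model with the entropy of mixing this is far from obvious. The effective diffusivity is unbounded near the pure phases, so distant regions may interact arbitrarily fast.

Taking the interface width as the unit of length, we study
\begin{equation}\label{pde:CH}
\text{CH model}\ \left\{\begin{aligned}
&\partial_t c=\Delta\mu &&\text{in }\R^N\times(0,T),\\
&\mu=-\Delta c+f'(c) &&\text{in }\R^N\times(0,T),\\
&c(0)=c_0 &&\text{in }\R^N,
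\end{aligned}\right.
\end{equation}
where, for parameters $\theta,\theta_0>0$ and $s\in[-1,1]$,
\begin{equation}\label{def:f}
f(s):=F(s)-\frac{\theta_0}{2}s^2,\qquad F(s):=\frac{\theta}{2}\big((1+s)\log(1+s)+(1-s)\log(1-s)\big).
\end{equation}
The purpose of this paper is to prove that (\ref{pde:CH}) is well posed for data with bounded energy density.

In bounded domains, existence and uniqueness go back to Elliott and Luckhaus \cite{EL} and Debussche and Dettori \cite{DD}. In two dimensions, Miranville and Zelik \cite{MZ} proved that $|c|\leq1-\delta$ after any positive time (see also \cite{GP}, \cite{GGM}). These arguments integrate over the whole domain, and the resulting $\delta$ depends on its size, or equivalently on the interface width.

Much less is known when the energy is infinite. Caffarelli and Muler \cite{CM} obtained an $L^\infty$ bound in $\R^N$ for regular potentials that are quadratic outside a bounded interval. Eden, Kalantarov, and Zelik \cite{EKZ} developed weighted energy estimates in infinite cylinders. They proved uniqueness for regular and for sufficiently strongly singular potentials, and left the logarithmic case open. The work closest to ours is that of Pennant and Zelik \cite{PZ}. They proved well-posedness in $\R^3$ for potentials of polynomial growth and for sufficiently strong singularities, with bounds that grow polynomially in time. The potential (\ref{def:f}) is not covered.

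Let $\|u\|_{H^1_\ul}:=\sup_x\|u\|_{H^1(B_1(x))}$. By a \emph{weak solution} on $[0,T]$ we mean a function $c\in C([0,T];L^2_{\rm loc}(\R^N))$, with $|c|<1$ a.e., that satisfies (\ref{pde:CH}) in the sense of distributions and for which
\begin{equation*}
\mathcal N_T(c):=\sup_{0\le t\leq T}\|c(t)\|_{H^1_\ul}+\sup_{x\in\R^N}\left(\int_0^T\|c\|_{H^2(B_1(x))}^2+\|\mu\|_{H^1(B_1(x))}^2\,dt\right)^{1/2}<\infty .
\end{equation*}
Our main results are the following.

\begin{thm}\label{thm:main}
Let $N\leq3$, $|c_0|\leq1$, and $\|c_0\|_{H^1_\ul}\leq M$. The CH model (\ref{pde:CH}) has a weak solution for some $T>0$ if and only if there are $r_0>0$ and $a_0<1$ such that
\begin{equation}\label{ass:mixed}
\left|\frac1{|B_{r_0}|}\int_{B_{r_0}(x)}c_0\,dy\right|\leq a_0\qquad\text{for all }x\in\R^N.
\end{equation}
In this case there is exactly one weak solution on every interval $[0,T]$, and
\begin{equation}\label{bdd:main}
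\sup_{t\geq0}\mathcal N_1\big(c(t+\cdot)\big)\leq C(\theta,\theta_0,M,r_0,a_0).
\end{equation}
\end{thm}

\begin{thm}\label{thm:sep}
Let $N=2$ and $\tau>0$. There is $\delta=\delta(\theta,\theta_0,M,r_0,a_0,\tau)>0$ such that the solution of Theorem \ref{thm:main} satisfies $|c|\leq1-\delta$ in $\R^2\times[\tau,\infty)$.
\end{thm}

\begin{cor}\label{cor:eps}
Let $\varepsilon>0$, and let $c$ be the weak solution of $\partial_tc=\Delta(-\varepsilon^2\Delta c+f'(c))$ in a planar rectangle with periodic or Neumann boundary conditions. Suppose that $|c_0|\leq1-\delta_0<1$ and $\varepsilon|\nabla c_0|\leq M$. Then $|c|\leq1-\delta$ for all $t\geq0$, where $\delta>0$ depends only on $\theta$, $\theta_0$, $\delta_0$, and $M$.
\end{cor}

To our knowledge, Theorem \ref{thm:main} is the first well-posedness result for (\ref{pde:CH})--(\ref{def:f}) in uniformly local spaces, and Corollary \ref{cor:eps} is the first separation estimate for this equation that is uniform in $\varepsilon$ for such general data. Condition (\ref{ass:mixed}) replaces the usual requirement that the mean of $c_0$ lie in $(-1,1)$. It allows $c_0$ to equal $\pm1$ on large open sets.

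\begin{remark}
We do not prove separation for $N=3$, where the question is unresolved even on a fixed torus. Nor do we treat curved boundaries or the boundary value problem of \cite{EKZ}.
\end{remark}

Our main difficulty resembles one in Stinson's treatment of the Cahn-Hilliard reaction model \cite{Stinson}, in which the flux through the boundary is exponential in $\mu$. His idea is to compare the solution, over a short time, with a nearby reference state. The singular nonlinearity may then be truncated, and the critical part of the flux acquires a small coefficient and is absorbed in a norm stronger than the energy. Problem (\ref{pde:CH}) has no boundary, but any localization with a weight $\phi$ creates a flux. For the difference of two solutions it is
\begin{equation}\label{eqn:flux}
\int_{\R^N}(\mu_1-\mu_2)\,\nabla\phi\cdot\nabla\Psi\,dx,\qquad \Psi(t):=\int_0^t(\mu_1-\mu_2)\,ds.
\end{equation}
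Estimating $\mu_1-\mu_2$ by the mean value theorem brings in $F''=\theta\cosh^2(F'/\theta)$, and so we also face an exponential of a quantity no better than $\mu$. For two nearby states, a test function that cuts off the singularity controls $\mu_1-\mu_2$ by its gradient (Lemma \ref{lem:compare}). The flux can then be absorbed in a fractional norm in time, which gives $\nabla\mu$ almost half a time derivative (Theorem \ref{thm:time}). This is enough for uniqueness in $\R^3$. In the plane it also yields, around each point, a circle on which the potential may be truncated.

The argument of \cite{Stinson} is local in time. To restart ours at any time with the same constants, we prove a maximum principle for averages of $c$ over a large, fixed length (Theorem \ref{thm:apriori}).

Section \ref{sec:prelim} contains the weighted estimates used throughout. The absorption argument is carried out in Section \ref{sec:absorb}. Theorems \ref{thm:main} and \ref{thm:sep} are proven in Sections \ref{sec:main} and \ref{sec:sep}. The proof of the maximum principle is postponed to Section \ref{sec:apriori}.

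\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letter $C$ denotes a constant that may change at each occurrence and may always depend on $N$, $\theta$, and $\theta_0$. We write $g:=f'$, $u_\pm:=\max\{\pm u,0\}$, and $\delta_hu(t):=u(t+h)-u(t)$.

Fix $a_*\in(0,1)$ with $g(a_*)\geq2\theta_0+1$. Then
\begin{equation}\label{bdd:slope}
\frac{g(s)-g(k)}{s-k}\geq\frac{1+|g(k)|}{4}\qquad\text{for }a_*\leq|k|<1,\ |s|<1,\ s\neq k.
\end{equation}
Indeed, $g$ is odd, and on $[0,1)$ it is convex and at least $-\theta_0$. For $k\geq a_*$, the quotient is thus at least $g(k)/k$ if $s\geq0$, and at least $(g(k)-\theta_0)/2$ if $s<0$.

\subsection{Weighted Spaces}
As in \cite{EKZ} and \cite{PZ}, we use exponential weights. For $\rho>0$, let $\phi_\rho$ be the probability density proportional to $\exp(-\sqrt{1+|y|^2/\rho^2})$, and set
\begin{equation*}
A_\rho u:=\phi_\rho*u,\qquad \la u,v\ra_{x,\rho}:=\int_{\R^N}u\cdot v\;\phi_\rho(y-x)\,dy,\qquad\|u\|_{x,\rho}^2:=\la u,u\ra_{x,\rho}.
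\end{equation*}
The subscripts are dropped when $x$ and $\rho$ are fixed. We let $V$ be the weighted Sobolev space with norm $\|u\|_V^2:=\|u\|^2+\|\nabla u\|^2$, and we use $\la\cdot,\cdot\ra$ also for the pairing of $V'$ with $V$. The field $\Gamma(y):=\nabla\log\phi_\rho(y-x)$ satisfies $|\Gamma|\leq1/\rho$ and $|\nabla\Gamma|\leq C/\rho^2$.

Since $\phi_1$ is log-concave, it satisfies a Poincar\'e inequality \cite{Bobkov}. By scaling,
\begin{equation}\label{bdd:poincare}
\|u-A_\rho u(x)\|_{x,\rho}\leq C\rho\|\nabla u\|_{x,\rho}.
\end{equation}
Let $\rho\geq2\ell$. The bound $\phi_\rho(y+z)\leq e^{|z|/\rho}\phi_\rho(y)$ shows that $\phi_\rho*\phi_\ell$ is comparable to $\phi_\rho$, so that
\begin{equation}\label{bdd:scales}
C^{-1}\|u\|_{x,\rho}^2\leq\int_{\R^N}\|u\|_{y,\ell}^2\,\phi_\rho(y-x)\,dy\leq C\|u\|_{x,\rho}^2.
\end{equation}
The same bound and Minkowski's inequality give
\begin{equation}\label{bdd:average}
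\|A_\ell u\|_{x,\rho}\leq C\|u\|_{x,\rho},\qquad\|u-A_\ell u\|_{x,\rho}\leq C\ell\|\nabla u\|_{x,\rho}.
\end{equation}

Let $c$ be a weak solution on $[0,T]$. Covering $\R^N$ by unit balls, we find
\begin{equation}\label{bdd:basic}
\sup_{t\leq T}\|c\|_V^2+\int_0^T\|\mu\|_V^2+\|\nabla^2c\|^2+\|F'(c)\|^2\,dt\leq C(T,\mathcal N_T(c))\qquad\text{for all }x\text{ and all }\rho\geq1.
\end{equation}
By density, the equation takes the form
\begin{equation}\label{eqn:weak}
\la\partial_tc,u\ra=-\la\nabla u+\Gamma u,\nabla\mu\ra\qquad\text{for }u\in V.
\end{equation}
In particular $\|\partial_tc\|_{V'}\leq2\|\nabla\mu\|$. As $\|u\|^2\leq\|u\|_V\|u\|_{V'}$, it follows that
\begin{equation}\label{bdd:holder}
\|c(t)-c(s)\|_{x,1}\leq C(T,\mathcal N_T(c))\,|t-s|^{1/4}.
\end{equation}

Define $E(u):=\frac12\|\nabla u\|^2+\la F(u),1\ra$ if $u\in V$ and $|u|\le1$, and $E(u):=\infty$ otherwise. Set
\begin{equation*}
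q:=F'(c)-\Delta c-\Gamma\cdot\nabla c=\mu+P,\qquad P:=\theta_0c-\Gamma\cdot\nabla c.
\end{equation*}
Both $P$ and $q$ are bounded in $L^2(0,T;V)$ by (\ref{bdd:basic}). Since $F''\geq\theta$, at almost every time
\begin{equation}\label{bdd:convex}
E(u)-E(c)-\la q,u-c\ra\geq\tfrac12\min\{1,\theta\}\|u-c\|_V^2\qquad\text{for all }u\in V.
\end{equation}
Thus $q$ is a subgradient of the convex, lower semicontinuous functional $E$ at $c$, with $c,q\in L^2(0,T;V)$ and $\partial_tc\in L^2(0,T;V')$. In this situation the chain rule \cite[Lemma 4.1]{RS} states that $E(c)$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{eqn:chain}
\frac{d}{dt}E(c)=\la\partial_tc,q\ra.
\end{equation}

\subsection{Estimates for the Chemical Potential}
We call $c:\R^N\to(-1,1)$ a \emph{state} if $c$, $\nabla c$, and $\mu:=-\Delta c+g(c)$ belong to $V$ for every $x$ and $\rho$. A weak solution is a state at almost every time.

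\begin{lem}\label{lem:elliptic}
Let $c$ be a state, $\rho\geq2$, and $a_*\leq|k|<1$. Then
\begin{align}
(1+|g(k)|)\,\|(c-k)_\pm\|&\leq8\|(\mu-g(k))_\pm\|,\label{bdd:onesided}\\
\|c-k\|_V+\|\nabla^2c\|+\|F'(c)-F'(k)\|&\leq C\|\mu-g(k)\|.\label{bdd:H2}
\end{align}
\end{lem}
\begin{proof}
Test $-\Delta c+g(c)-g(k)=\mu-g(k)$ with $\pm u$, where $u:=(c-k)_\pm$. By (\ref{bdd:slope}),
\begin{equation*}
\|\nabla u\|^2-\tfrac12\|u\|\|\nabla u\|+\tfrac14(1+|g(k)|)\|u\|^2\leq\|u\|\|(\mu-g(k))_\pm\|.
\end{equation*}
This gives (\ref{bdd:onesided}) and the bound for $\|c-k\|_V$. Next, test with the truncation of $F'(c)-F'(k)$ at height $j$, which is a nondecreasing Lipschitz function of $c$, and let $j\to\infty$. We obtain
$$\|F'(c)-F'(k)\|\leq\|\mu-g(k)\|+C\|c-k\|_V.$$
The equation now bounds $\|\Delta c\|$, and two integrations by parts give $\|\nabla^2c\|\leq C(\|\Delta c\|+\|\nabla c\|)$.
\end{proof}

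\begin{lem}\label{lem:mixed}
Let $c$ be a weak solution on $[0,T]$. There are $R\geq1$, $b<1$, and $\eta>0$, depending only on $T$ and an upper bound for $\mathcal N_T(c)$, such that
\begin{equation*}
|A_Rc|\leq b\quad\text{and}\quad A_1(1-c^2)\geq\eta\qquad\text{in }\R^N\times[0,T].
\end{equation*}
\end{lem}
\begin{proof}
Fix $x$ and $R\geq1$. By (\ref{bdd:basic}), $\|F'(c(t))\|_{x,R}\leq C$ at some time $t$, with $C$ independent of $x$ and $R$. As $|F'|$ is convex, Jensen's inequality gives $|A_Rc(x,t)|\leq\tanh(C/\theta)<1$. Taking $u=1$ in (\ref{eqn:weak}) shows that $A_Rc(x,\cdot)$ oscillates by at most $C/R$ on $[0,T]$. The first bound follows for large $R$.

If no $\eta$ existed, translation and Rellich's theorem would produce $u\in H^1_{\rm loc}(\R^N)$ with $|u|=1$ a.e. and $|A_Ru|\leq b$. But such a function is identically $1$ or $-1$.
\end{proof}

The next lemma is our substitute for a Lipschitz bound on $g$.

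\begin{lem}\label{lem:compare}
Let $c_1,c_2$ be states with $\|c_i\|_{H^1_\ul}\leq M$, and put $v:=c_1-c_2$ and $m:=\mu_1-\mu_2$. Suppose that $A_1(1-c_1^2)\geq\eta>0$ and $\sup_y\|v\|_{y,1}\leq\eta/4$. Then for all $x$ and all $\rho\geq2$,
\begin{equation*}
\|m\|\leq C(M,\eta)\big(\|\nabla m\|+\|v\|_V\big),\qquad\|\mu_1\|\leq C(M,\eta)\big(\|\nabla\mu_1\|+1\big).
\end{equation*}
\end{lem}
\begin{proof}
By (\ref{bdd:scales}), it suffices to prove the inequalities for the weights with $\rho=1$. Let $\psi:=\min\{1-c_1^2,1-c_2^2\}$. Then $0\le\psi\leq1$ and $\|\psi\|_V\leq C(M)$. Between $c_1$ and $c_2$ we have $F''\leq\theta/\psi$, and so $|g(c_1)-g(c_2)|\psi\leq C|v|$. Testing $m=-\Delta v+g(c_1)-g(c_2)$ with $\psi$ therefore gives $|\la m,\psi\ra|\leq C\|v\|_V$.

Since $\psi\geq1-c_1^2-2|v|$, we also have $\la\psi,1\ra\geq\eta/2$. Hence $\bar m:=\la m,1\ra$ satisfies
$$\frac\eta2|\bar m|\leq|\la m,\psi\ra|+\|m-\bar m\|,$$
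and the first inequality follows from (\ref{bdd:poincare}). For the second, test $\mu_1$ with $1-c_1^2$ and use that $(1-s^2)g(s)$ is bounded.
\end{proof}

\section{Absorption Argument}\label{sec:absorb}

In a bounded domain, the Cahn-Hilliard equation is the gradient flow of a semiconvex functional. For such flows, convexity gives the velocity half a derivative in time; see Savar\'e \cite{Savare}. A weight destroys the gradient flow structure, and the resulting flux has exactly the order of the quantity being estimated. We show that it can be absorbed at the cost of $O(1/\rho)$ derivatives.

Let $c$ be a weak solution on $[0,T]$, let $0<T_1\leq\min\{1,T/2\}$, and put $\kappa(t):=(\min\{t,T_1-t\})_+$ for $t\in\R$. For fixed $x$ and $\rho$, define
\begin{gather*}
[u]^2:=\int_0^{T_1}\kappa\|u\|^2\,dt,\qquad S(h):=\sup_{t_0\geq0}\int_{t_0}^{t_0+h}\kappa\|\nabla\mu\|^2\,dt,\\
D(t,h):=E(c(t+h))-E(c(t))-\la q(t),\delta_hc(t)\ra\geq0,\\
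\Phi(h):=\int_0^{T_1}\kappa(t)D(t,h)\,dt+\int_0^h[\nabla\delta_s\mu]^2\,ds+hS(h).
\end{gather*}

\begin{thm}\label{thm:time}
There are $C,K\geq1$ and $h_0\in(0,T/8]$, depending only on $T$, $T_1$, and an upper bound for $\mathcal N_T(c)$, such that
\begin{equation*}
\Phi(h)\leq Ch^{2-K/\rho}\qquad\text{for all }x\in\R^N,\ \rho\geq2K,\ 0<h\leq h_0.
\end{equation*}
\end{thm}

\begin{proof}
No constant below depends on $x$ or on $\rho\geq2$. Take $\eta$ from Lemma \ref{lem:mixed}. By (\ref{bdd:holder}), we may choose $h_0\leq\min\{1,T/8\}$ such that $\|\delta_sc(t)\|_{y,1}\leq\eta/4$ for all $y$, $t$, and $s\leq h_0$. By (\ref{eqn:chain}),
\begin{equation}\label{eqn:D}
D(t,h)=\int_0^h\la\partial_tc(t+s),\delta_sq(t)\ra\,ds.
\end{equation}
With (\ref{bdd:basic}) and (\ref{bdd:convex}), this gives the preliminary bounds
\begin{equation}\label{bdd:rough}
\Phi(h)+\int_0^{T-h}\|\delta_hc\|_V^2\,dt\leq Ch,\qquad\int_0^{T-h}\|\delta_hc\|_{V'}^2\,dt\leq Ch^2.
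\end{equation}
Applying Lemma \ref{lem:compare} to $c(t+s)$ and $c(t)$, we deduce
\begin{equation}\label{bdd:deltamu}
[\delta_s\mu]^2\leq C[\nabla\delta_s\mu]^2+Cs\qquad\text{for }s\leq h_0.
\end{equation}
Since $\kappa$ is $1$-Lipschitz and vanishes for $t\leq0$, any integrable function $u$ satisfies
\begin{equation}\label{bdd:shift}
\left|\int_0^{t_0}\kappa(t)u(t+s)\,dt-\int_0^{t_0+s}\kappa(t)u(t)\,dt\right|\leq s\|u\|_{L^1(0,t_0+s)}.
\end{equation}

\noindent\textbf{Step 1: The basic inequality.} Define
\begin{gather*}
\alpha_s(t):=\la\Gamma\,\delta_s\mu(t),\nabla\mu(t+s)\ra,\qquad J(t,h):=\int_0^h\la\partial_tc(t+s),\delta_sP(t)\ra\,ds,\\
\mathcal A(s):=\sup_{0\leq t_0\leq T_1}\left|\int_0^{t_0}\kappa\,\alpha_s\,dt\right|,\qquad I(h):=\int_0^h\mathcal A(s)\,ds.
\end{gather*}
Note that $I(h)\leq Ch/\rho$. By (\ref{eqn:weak}), identity (\ref{eqn:D}) reads
\begin{equation*}
D(t,h)+\frac12\int_0^h\Big(\|\nabla\delta_s\mu(t)\|^2+\|\nabla\mu(t+s)\|^2-\|\nabla\mu(t)\|^2\Big)ds=J(t,h)-\int_0^h\alpha_s(t)\,ds.
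\end{equation*}
We multiply by $\kappa$, integrate over $(0,t_0)$, and use (\ref{bdd:shift}) to find
\begin{multline*}
\int_0^{t_0}\kappa D(\cdot,h)\,dt+\frac12\int_0^h\left(\int_0^{t_0}\kappa\|\nabla\delta_s\mu\|^2\,dt+\int_{t_0}^{t_0+s}\kappa\|\nabla\mu\|^2\,dt\right)ds\\
\leq Ch^2+I(h)+\int_0^{T_1}\kappa|J(\cdot,h)|\,dt.
\end{multline*}
All terms on the left are nonnegative, $t_0\in[0,T_1]$ is arbitrary, and $S(h)\leq2S(h/2)$. Thus
\begin{equation}\label{bdd:Phi}
\Phi(h)\leq C\left(h^2+I(h)+\int_0^{T_1}\kappa|J(\cdot,h)|\,dt\right).
\end{equation}

To absorb the right-hand side we need norms that are known to be finite. For $\epsilon\in(0,1)$ and $\sigma\in[1/2,1)$, let $\omega(h):=h(h+\epsilon)^\sigma$ and
\begin{equation*}
Z:=\sup_{0<h\leq h_0}\frac{\Phi(h)}{\omega(h)}<\infty,\qquad Z_I:=\sup_{0<h\leq h_0}\frac{I(h)}{\omega(h)}<\infty.
\end{equation*}
The constants below do not depend on $\epsilon$ or $\sigma$.

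\vspace{0.5em}
\noindent\textbf{Step 2: The flux term.} Although $\alpha_s$ contains only one increment of $\mu$, it is additive up to a product of two:
\begin{equation*}
\alpha_{2s}(t)=\alpha_s(t)+\alpha_s(t+s)+\la\Gamma\,\delta_s\mu(t),\nabla\delta_s\mu(t+s)\ra.
\end{equation*}
By (\ref{bdd:shift}), it follows that
\begin{equation*}
2\int_0^{t_0}\kappa\alpha_s\,dt=\int_0^{t_0}\kappa\alpha_{2s}\,dt-\int_{t_0}^{t_0+s}\kappa\alpha_s\,dt-\int_0^{t_0}\kappa\la\Gamma\delta_s\mu,\nabla\delta_s\mu(\cdot+s)\ra\,dt+O(s/\rho).
\end{equation*}
Young's inequality, the Lipschitz bound on $\kappa$, and (\ref{bdd:deltamu}) then give
\begin{equation*}
2\mathcal A(s)\leq\mathcal A(2s)+\frac C\rho\big(s+[\nabla\delta_s\mu]^2+S(s)\big).
\end{equation*}
Integrating in $s$, we have $I(h)\leq\frac14I(2h)+\frac C\rho(h^2+\Phi(h))$ for $h\leq h_0/2$. For $h>h_0/2$ we simply have $I(h)\leq C\omega(h)/\rho$. Since $\omega(2h)\leq2^{1+\sigma}\omega(h)$ and $h^2\leq\omega(h)$, we arrive at
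\begin{equation}\label{bdd:ZI}
(1-2^{\sigma-1})Z_I\leq\frac C\rho(1+Z).
\end{equation}

\noindent\textbf{Step 3: The lower order term.} We estimate $J$ by repeated bisection, as one does for Young integrals \cite{Young}. We have
\begin{equation*}
J(t,2k)=J(t,k)+J(t+k,k)+\la\delta_kP(t),\delta_kc(t+k)\ra.
\end{equation*}
Apply this down to the length $k_n$, where $k_j:=2^{-j}h$. The remaining $2^n$ terms $J(\cdot,k_n)$ have total $L^1(0,T_1)$ norm at most $Ch\sup_{s\leq k_n}\|\delta_sP\|_{L^2(0,T-s;V)}$, which tends to $0$.

Level $j$ contributes $2^{j-1}$ terms $\la\delta_kP(t+s),\delta_kc(t+s')\ra$ with $k=k_j$ and $0\leq s,s'\leq h$. Here $\|\delta_kP\|\leq C\|\delta_kc\|_V$. Moreover, by (\ref{bdd:convex}), (\ref{bdd:rough}), and (\ref{bdd:shift}),
\begin{equation*}
\int_0^{T_1}\kappa(t)\|\delta_kc(t+s)\|_V^2\,dt\leq C(\Phi(k)+hk)\leq C(1+Z)k(h+\epsilon)^\sigma.
\end{equation*}
Using $\|\delta_kc\|\leq\|\delta_kc\|_V^{1/2}\|\delta_kc\|_{V'}^{1/2}$, H\"older's inequality, and (\ref{bdd:rough}), we obtain
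\begin{equation}\label{bdd:J}
\int_0^{T_1}\kappa|J(\cdot,h)|\,dt\leq C\sum_{j\geq1}\frac h{k_j}\Big((1+Z)k_j(h+\epsilon)^\sigma\Big)^{3/4}k_j^{1/2}\leq C(1+Z)^{3/4}\omega(h).
\end{equation}

\noindent\textbf{Step 4: Absorption.} Take $\sigma:=1-K/\rho$ with $\rho\geq2K$. Then $1-2^{\sigma-1}\geq K/(2\rho)$, and (\ref{bdd:Phi}), (\ref{bdd:ZI}), and (\ref{bdd:J}) combine to give
\begin{equation*}
Z\leq C+\frac CK(1+Z)+C(1+Z)^{3/4}.
\end{equation*}
We fix $K$ large to find $Z\leq C$, and let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Existence rests on the following estimate, which is proven in Section \ref{sec:apriori}. Its constants depend neither on time nor on the period.

\begin{thm}\label{thm:apriori}
Let $a_*\leq a<b<1$ and $M\geq2$. There are $R$ and $C$, depending only on $a$, $b$, and $M$, with the following property. Let $c$ be a global, spatially periodic weak solution such that $\|c_0\|_{H^1_\ul}\leq M$ and $|A_\rho c_0|\leq a$ for all $\rho\geq M$. Then $|A_Rc|<b$ in $\R^N\times[0,\infty)$, and $\mathcal N_1(c(t+\cdot))\leq C$ for all $t\geq0$.
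\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: Necessity.} If a weak solution exists, Lemma \ref{lem:mixed} gives $|A_Rc_0|\leq b<1$. The averages of $c_0$ and $A_Rc_0$ over a ball of radius $r_0$ differ by at most $CR/r_0$. Hence (\ref{ass:mixed}) holds for large $r_0$.

\vspace{0.5em}
\noindent\textbf{Step 2: Existence.} Let $c_{0,n}$ be the periodic function obtained from the restriction of $c_0$ to $[-n,n]^N$ by even reflections. Then $\|c_{0,n}\|_{H^1_\ul}\leq CM$, and (\ref{ass:mixed}) holds for $c_{0,n}$ at all points farther than $r_0$ from the planes of reflection. Consequently,
$$|A_\rho c_{0,n}|\leq a_0+Cr_0(\rho^{-1}+n^{-1}).$$
For large $n$, the mean of $c_{0,n}$ lies in $(-1,1)$. For periodic $H^1$ data with values in $[-1,1]$ and such a mean, there is a global periodic weak solution (see \cite{DD}, \cite{EL}, \cite{Miranville}); call it $c_n$. Theorem \ref{thm:apriori} applies to $c_n$ with constants independent of $n$.

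By the Aubin-Lions lemma, a subsequence converges to some $c$ in $C([0,T];L^2_{\rm loc})$ for every $T$, and almost everywhere. As $F'(c_n)$ is bounded in $L^2_{\rm loc}$, Fatou's lemma gives $|c|<1$ a.e., and then $F'(c_n)\rightharpoonup F'(c)$. Thus $c$ is a weak solution satisfying (\ref{bdd:main}).

\vspace{0.5em}
\noindent\textbf{Step 3: Uniqueness.} Let $c_1,c_2$ be weak solutions on $[0,T]$ with the same data. By continuity in time, it suffices to prove that they agree on some initial interval. Put $v:=c_1-c_2$, $m:=\mu_1-\mu_2$, and $\Psi(t):=\int_0^tm\,ds$. By (\ref{bdd:holder}) and Lemma \ref{lem:mixed}, there is $T_1\leq\min\{1,T/2\}$ such that Lemma \ref{lem:compare} applies at almost every $t\leq T_1$.

We take $x=0$, $\rho$ large, and $h:=\rho^{-3/2}$. Theorem \ref{thm:time} gives $\Phi_1(h)+\Phi_2(h)\leq Ch^{7/4}$, where the subscripts refer to the two solutions. Let
\begin{equation*}
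X:=\int_0^{T_1+h}\|m\|\,dt,\qquad Y:=\sup_{t\leq T_1+h}\|\nabla\Psi\|^2+\int_0^{T_1+h}\|v\|_V^2\,dt.
\end{equation*}
By (\ref{eqn:weak}),
\begin{equation}\label{eqn:vPsi}
\la u,v(t)\ra=-\la\nabla u+\Gamma u,\nabla\Psi(t)\ra\qquad\text{for }u\in V,
\end{equation}
so that $\|v\|^2\leq2\|v\|_V\|\nabla\Psi\|$. By (\ref{bdd:convex}), $\la q_1-q_2,v\ra\geq\min\{1,\theta\}\|v\|_V^2$, while $\|q_1-q_2-m\|\leq C\|v\|_V$. Taking $u=m$ in (\ref{eqn:vPsi}) and using Young's inequality, we find
\begin{equation*}
\frac d{dt}\|\nabla\Psi\|^2+\frac1C\|v\|_V^2\leq C\|\nabla\Psi\|^2+\frac2\rho\|m\|\|\nabla\Psi\|.
\end{equation*}
The last term is the flux (\ref{eqn:flux}). Gronwall's lemma gives $Y\leq C\rho^{-1}XY^{1/2}$, that is,
\begin{equation}\label{bdd:Y}
Y\leq C\rho^{-2}X^2.
\end{equation}

We now show that $X$ is itself small. By (\ref{bdd:convex}) for $c_1(t)$ with $u=c_2(t+h)$, and by the definition of $D_1$,
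$$E(c_2(t+h))-E(c_1(t+h))\geq-\la q_1(t),v(t+h)\ra-D_1(t,h).$$
Exchanging the two solutions and adding, we obtain
\begin{equation}\label{bdd:cross}
-\la m(t),v(t+h)\ra\leq D_1(t,h)+D_2(t,h)+C\|v(t)\|_V\|v(t+h)\|.
\end{equation}
By (\ref{eqn:vPsi}), the left-hand side equals $\la\nabla m(t)+\Gamma m(t),\nabla\Psi(t+h)\ra$. Furthermore,
\begin{align*}
\la\nabla m(t),\nabla\Psi(t+h)\ra&=\frac12\frac d{dt}\|\nabla\Psi(t)\|^2+\int_0^h\la\nabla m(t),\nabla m(t+s)\ra\,ds\\
&\geq\frac12\frac d{dt}\|\nabla\Psi(t)\|^2+\frac h2\|\nabla m(t)\|^2-\frac12\int_0^h\|\nabla\delta_sm(t)\|^2\,ds.
\end{align*}
We multiply (\ref{bdd:cross}) by $\kappa$ and integrate, moving the time derivative onto $\kappa$. This gives
\begin{equation*}
h[\nabla m]^2\leq C\big(\Phi_1(h)+\Phi_2(h)+Y+\rho^{-1}XY^{1/2}\big)\leq C\big(h^{7/4}+\rho^{-2}X^2\big).
\end{equation*}
By Lemma \ref{lem:compare} and the choice of $h$,
$$[m]^2\leq C[\nabla m]^2+CY\leq C\big(\rho^{-9/8}+\rho^{-1/2}X^2\big).$$
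The intervals $(0,h)$ and $(T_1-h,T_1+h)$ contribute at most $Ch^{1/2}$ to $X$. Hence
\begin{equation*}
X^2\leq Ch+2[m]^2\int_h^{T_1-h}\frac{dt}\kappa\leq C\big(\rho^{-9/8}+\rho^{-1/2}X^2\big)\log\rho .
\end{equation*}
For large $\rho$ the last term is absorbed, and (\ref{bdd:Y}) yields $Y\leq C\rho^{-25/8}\log\rho$. Since $\phi_\rho\geq\rho^{-N}/C$ on $B_\rho$,
\begin{equation*}
\int_0^{T_1}\int_{B_\rho}v^2\,dx\,dt\leq C\rho^{N-25/8}\log\rho .
\end{equation*}
As $N\leq3$, letting $\rho\to\infty$ shows that $v=0$ on $[0,T_1]$.
\end{proof}

\begin{remark}
The energy bound alone gives $X\leq C$, and (\ref{bdd:Y}) then bounds the last integral only by $C\rho^{N-2}$. In dimension $3$, Theorem \ref{thm:time} supplies the missing power of $\rho$.
\end{remark}

\section{Proof of Theorem \ref{thm:sep}}\label{sec:sep}

The classical route to separation starts from a bound for $\mu$ in $H^1$ at each time \cite{MZ}. To localize this bound, we place the gradient of the cutoff in a region where $c$ is already separated. Finding such a region requires the precise exponent in Theorem \ref{thm:time}. We write $\mathcal M$ for the centered Hardy-Littlewood maximal operator, which is bounded on $H^1(\R^2)$ by a theorem of Kinnunen \cite{Kinnunen}.

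\begin{proof}[Proof of Theorem \ref{thm:sep}]
We may suppose that $\tau\leq1/2$. Constants depend only on $\tau$ and the bound (\ref{bdd:main}). Apply Theorem \ref{thm:time} to $c(t-\tau/2+\cdot)$ with $T=2\tau$ and $T_1=\tau$. Together with Lemma \ref{lem:compare} and (\ref{bdd:H2}), this gives
\begin{equation}\label{bdd:window}
\int_t^{t+h}\|\mu\|_{x,\rho}^2+\|\nabla\mu\|_{x,\rho}^2+\|\nabla^2c\|_{x,\rho}^2\,ds\leq Ch^{1-K/\rho}
\end{equation}
for all $x$, $t\geq\tau/2$, $\rho\geq2K$, and $h\leq h_0$.

\vspace{0.5em}
\noindent\textbf{Step 1: Continuity.} Fix a unit ball $B$ and $t\geq\tau/2$. By (\ref{bdd:window}) with $\rho=4K$, there are $s_j\in(t,t+2^{-j}h_0)$ with $\|c(s_j)\|_{H^2(B)}\leq C2^{j/8}$. Interpolating with (\ref{bdd:holder}),
$$\|c(s_j)-c(s_{j+1})\|_{H^{5/4}(B)}\leq C(2^{-j/4})^{3/8}(2^{j/8})^{5/8}=C2^{-j/64}.$$
Summing, we find $\|c(t)\|_{H^{5/4}(B)}\leq C$. The embeddings $H^{5/4}\hookrightarrow C^{1/4}$ and $H^{9/8}\hookrightarrow L^\infty$, and one more interpolation with (\ref{bdd:holder}), give
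\begin{equation}\label{bdd:cont}
|c(x,t)-c(y,s)|\leq C\big(|x-y|^{1/4}+|t-s|^{1/40}\big)\qquad\text{for }s,t\geq\tau/2.
\end{equation}

\noindent\textbf{Step 2: A pointwise bound.} Let $t\geq\tau/2$ be a time at which $c$ is a state. We claim that, whenever a cutoff $\chi$ equals $1$ on $B_1(x)$,
\begin{equation}\label{bdd:maximal}
\log\frac1{1-|c(x)|}\leq C\big(1+\mathcal M(\chi\mu)(x)\big).
\end{equation}
By symmetry, let $c(x)\geq0$. Put $u:=1-c$ and $L:=\theta_0+\mathcal M(\chi\mu)(x)$, which we may assume finite. By (\ref{bdd:cont}), there is a fixed $r_*\in(0,1)$ such that $u(x)\leq r_*^2$ implies $c\geq0$ in $B_{r_*}(x)$. If $u(x)>r_*^2$, there is nothing to prove. Otherwise,
$$\Delta u\leq|\mu|+\theta_0+\tfrac\theta2\log u\quad\text{and}\quad\log u\le0\qquad\text{in }B_{r_*}(x).$$
Take any $r>0$ with $u(x)\leq r^2\leq r_*^2$, and recall that
\begin{equation*}
\frac1{2\pi r}\int_{\partial B_r(x)}u=u(x)+\int_0^r\frac s2\left(\frac1{|B_s|}\int_{B_s(x)}\Delta u\right)ds.
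\end{equation*}
Dropping the logarithm, we see that the averages of $u$ over $B_s(x)$, $s\leq r$, are at most $(1+L)r^2$. Keeping it and applying Jensen's inequality, we obtain
$$0\leq r^2+\frac{r^2}4\Big(L+\frac\theta2\log\big((1+L)r^2\big)\Big).$$
Thus $r^2\geq e^{-C(1+L)}$ for every such $r$, which proves (\ref{bdd:maximal}).

\vspace{0.5em}
\noindent\textbf{Step 3: Choosing a circle.} Fix $x_0\in\R^2$ and $t_0\geq\tau$. For large $\rho$, take $h:=e^{-\rho}$, so that $h^{-K/\rho}=e^K$. Let $\chi$ equal $1$ on $B_{2\rho+1}(x_0)$ and vanish outside $B_{3\rho}(x_0)$, with $|\chi|+|\nabla\chi|\leq2$. Set $G:=\mathcal M(\chi\mu)$. The embedding of $H^1$ into $L^\infty$ holds uniformly on circles of radius at least $1$. With (\ref{bdd:window}), this gives
\begin{equation*}
\int_{t_0}^{t_0+h}\int_\rho^{2\rho}\|G(s)\|_{L^\infty(\partial B_r(x_0))}^2\,dr\,ds\leq C\int_{t_0}^{t_0+h}\|\chi\mu\|_{H^1(\R^2)}^2\,ds\leq C\rho^2h.
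\end{equation*}
So there are $r\in(\rho,2\rho)$ and $s\in(t_0,t_0+h)$ for which (\ref{bdd:maximal}) gives $1-|c(s)|\geq e^{-C\sqrt\rho}$ on $\partial B_r(x_0)$. By (\ref{bdd:cont}),
$$1-|c(t_0)|\geq e^{-C\sqrt\rho}-Ce^{-\rho/40}\qquad\text{on }\partial B_r(x_0).$$
We fix $\rho$ so that the right-hand side is positive. Using (\ref{bdd:cont}) again, we find $\delta_1>0$ and $d\in(0,\tau/4)$, independent of $(x_0,t_0)$, such that $|c|\leq1-\delta_1$ in $U_{2d}$, where
$$U_d:=\{(x,t):\big||x-x_0|-r\big|<d,\ |t-t_0|<d\}.$$

\noindent\textbf{Step 4: Truncation.} In $U_{2d}$ we have $\partial_tc+\Delta^2c=\Delta g_1(c)$, where $g_1\in C_c^\infty(\R)$ is a fixed function equal to $g$ on $[-1+\delta_1,1-\delta_1]$. Interior estimates for $\partial_t+\Delta^2$ bound $j+1$ spatial derivatives of $c$ in terms of $c$ and $j$ spatial derivatives of $g_1(c)$. By induction and the equation, all derivatives of $c$ and $\mu$ are bounded in $U_d$, uniformly in $(x_0,t_0)$.

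Let $\zeta$ be a cutoff equal to $1$ on $B_r(x_0)$ and supported in $B_{r+d}(x_0)$, with $|\nabla\zeta|\le C$. For $0<h<d$, put $v:=\delta_hc$, $m:=\delta_h\mu$, and $\Psi(t):=\int_t^{t+h}\mu\,ds$, so that $v=\Delta\Psi$ and $m=\partial_t\Psi$. For $t\in(t_0-d,t_0)$, these functions and their gradients are $O(h)$ on the support of $\nabla\zeta$. Test $m=-\Delta v+\delta_hg(c)$ with $\zeta^2v$ in the unweighted inner product. As $F'$ is monotone,
\begin{equation*}
\frac12\frac d{dt}\int\zeta^2|\nabla\Psi|^2+\int\zeta^2|\nabla v|^2\leq\theta_0\int\zeta^2v^2+Ch^2\leq-\theta_0\int\zeta^2\nabla v\cdot\nabla\Psi+Ch^2.
\end{equation*}
Thus $z(t):=\int\zeta^2|\nabla\Psi|^2$ satisfies $z'\leq Cz+Ch^2$. Also $\int_{t_0-d}^{t_0}z\,dt\leq Ch^2$ by (\ref{bdd:main}), and it follows that $z(t_0)\leq Ch^2$. Letting $h\to0$ and using Lemma \ref{lem:compare}, we conclude that
$$\|\mu(t)\|_{H^1_\ul}\leq C\qquad\text{for a.e. }t\geq\tau.$$

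\noindent\textbf{Step 5: Separation.} We finish with Trudinger's inequality, as in \cite{MZ}. It implies that $\int_Be^{kG}\leq C(k,\|G\|_{H^1(\R^2)})$ for every $k>0$ and every unit ball $B$. By (\ref{bdd:maximal}) and Step 4,
$$\int_{B_1(x)}(1-|c(t)|)^{-9}\,dy\leq C\qquad\text{for all }x\text{ and a.e. }t\geq\tau.$$
If $1-|c(x,t)|\leq\delta\le1$, then (\ref{bdd:cont}) gives $1-|c(t)|\leq C\delta$ in $B_{\delta^4}(x)$, and the integral is at least $1/(C\delta)$. Hence $\delta\geq1/C$. By continuity, the bound holds for every $t\geq\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eps}]
Extend $c$ by reflection and periodicity, and replace it by $c(\varepsilon x,\varepsilon^2t)$. This is a weak solution of (\ref{pde:CH}) with $|c_0|\leq1-\delta_0$ and $|\nabla c_0|\leq M$. Let $g_1\in C_c^\infty(\R)$ equal $g$ on $[-1+\delta_0/2,1-\delta_0/2]$, and let $\tilde c$ be the periodic solution with the same data and with $g_1$ in place of $g$. Duhamel's formula for $\partial_t+\Delta^2$ gives
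$$\|\tilde c(t)-c_0\|_\infty\leq CMt^{1/4}+C\|g_1\|_\infty t^{1/2}.$$
The truncation is therefore inactive up to a time $\tau=\tau(\delta_0,M)>0$, and $c=\tilde c$ on $[0,\tau]$ by uniqueness. For $t\geq\tau$ we apply Theorem \ref{thm:sep}.
\end{proof}

\section{A Priori Estimates: Proof of Theorem \ref{thm:apriori}}\label{sec:apriori}

Throughout this section, constants may depend on $a$, $b$, and $M$. We subtract the constant solution $b$ and write
\begin{equation*}
w:=b-c,\qquad\xi:=g(b)-\mu,\qquad W:=A_Rw,
\end{equation*}
so that $\partial_tw=\Delta\xi$. At large scales this behaves like a second order equation, for which $W$ could not reach $0$. We make this precise by compactness, in the spirit of Avellaneda and Lin \cite{AL}. Two difficulties arise:
\begin{itemize}
\item The energy does not control $\mu$. In a bounded domain one recovers the mean of $\mu$ from the conserved mean of $c$ (see \cite{MZ}). Lemma \ref{lem:dissip} is a local version of this, valid for as long as $|A_Rc|\leq b$.
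\item The time at which $W$ first vanishes may be much larger than $R^2$, so that arbitrarily many scales are involved. We blow up at the scale where a weighted size of $W$ is largest, a device familiar from the theory of positive parabolic solutions \cite{FS}.
\end{itemize}

Let $\gamma:\R\to[a,1)$ be the inverse of $g|_{[a,1)}$ on $[g(a),\infty)$, extended by the constant $a$. By (\ref{bdd:slope}), it is nondecreasing and $4$-Lipschitz.

\begin{lem}\label{lem:means}
Let $c$ be a state, $\ell\geq2$, and $\Theta:=\ell\|\nabla\mu\|_{x,\ell}$. Then
\begin{equation}\label{bdd:relation}
|\max\{A_\ell c(x),a\}-\gamma(A_\ell\mu(x))|\leq C\Theta.
\end{equation}
If in addition $|A_\ell c(x)|\leq b$, then $|A_\ell\xi(x)|\leq C(A_\ell w(x)+\Theta)$.
\end{lem}
\begin{proof}
Write $\bar c$ and $\bar\mu$ for the two averages at $x$.

Suppose that $|\bar\mu|\geq g(a)$, and choose $k$ with $|k|\geq a$ and $g(k)=\bar\mu$. By (\ref{bdd:onesided}) and (\ref{bdd:poincare}),
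$$(1+|\bar\mu|)|\bar c-k|\leq C\Theta.$$
This gives (\ref{bdd:relation}), since $\gamma(\bar\mu)=\max\{k,a\}$. Now let $|\bar c|\leq b$. If $|k|\leq(1+b)/2$, then $|g(b)-\bar\mu|\leq C|b-k|\leq C(b-\bar c+\Theta)$. Otherwise $|\bar c-k|\geq(1-b)/2$, and so $1+|\bar\mu|\leq C\Theta$.

Suppose instead that $|\bar\mu|<g(a)$. Then (\ref{bdd:onesided}) with $k=a$ gives $(\bar c-a)_+\leq C\Theta$, which is (\ref{bdd:relation}). It also gives $b-a\leq b-\bar c+C\Theta$. The second claim follows, as $|g(b)-\bar\mu|\leq2g(b)$.
\end{proof}

\begin{lem}\label{lem:dissip}
There are $C$ and $K_1\geq2$ with the following property. Let $c$ be a weak solution with $|A_Rc|\leq b$ for some $R\geq2$. For any $x$, any $\ell\geq R$, and $\rho:=K_1\ell$, the relative energy
$$\mathcal E:=\tfrac12\|\nabla c\|^2+\la f(c)-f(b)-g(b)(c-b),1\ra$$
satisfies $\mathcal E\geq\frac18\|w\|_V^2$ and
\begin{equation}\label{bdd:dissip}
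\frac d{dt}\mathcal E+\frac1{C\ell^2}\big(\mathcal E+\|\xi\|^2\big)+\frac14\|\nabla\xi\|^2\leq\frac C{\ell^2}\|A_\ell W\|^2.
\end{equation}
\end{lem}
\begin{proof}
Let $\rho\geq2\ell$ be arbitrary for now. The lower bound follows from (\ref{bdd:slope}). By the convexity of $F$ and (\ref{bdd:H2}),
$$\mathcal E\leq\tfrac12\|\nabla c\|^2+\la F'(b)-F'(c),w\ra\leq C\|\xi\|^2.$$
With $u:=\xi+\Gamma\cdot\nabla c$, equations (\ref{eqn:chain}) and (\ref{eqn:weak}) and estimate (\ref{bdd:H2}) give
\begin{equation*}
\frac d{dt}\mathcal E=-\la\partial_tc,u\ra=-\la\nabla u+\Gamma u,\nabla\xi\ra\leq-\frac12\|\nabla\xi\|^2+\frac C{\rho^2}\|\xi\|^2.
\end{equation*}
We decompose $\xi=(\xi-A_\ell\xi)+A_\ell(\xi-A_R\xi)+A_\ell A_R\xi$. By (\ref{bdd:scales}), (\ref{bdd:average}), and Lemma \ref{lem:means} at scale $R$,
$$\|\xi\|\leq C\ell\|\nabla\xi\|+C\|A_\ell W\|,$$
with $C$ independent of $\rho$. Choosing $K_1=\rho/\ell$ large, we obtain (\ref{bdd:dissip}).
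\end{proof}

The next lemma uses the standard barrier of Krylov and Safonov \cite{KS}.

\begin{lem}\label{lem:barrier}
For every $\Lambda\geq1$ there is $\beta>0$ with the following property. Let $\tau\in(0,\infty]$, and let $w\geq0$ be bounded in $\R^N\times(-\tau,0]$ and weakly continuous in time. Suppose that $\partial_tw=\Delta\xi$ with $w/\Lambda\leq\xi\leq\Lambda w$. If $A_\ell w(0,0)\leq\ell^\beta$ for all small $\ell$, then $w\equiv0$.
\end{lem}
\begin{proof}
For $\nu>0$ and $t\leq t_0\leq0$, let $s:=\ell^2+\nu(t_0-t)$, $z:=(1-|x|^2/s)_+$, and $\psi:=s^{-k}z^3$. For any $\alpha\in[1/\Lambda,\Lambda]$,
\begin{equation*}
\partial_t\psi+\alpha\Delta\psi\geq s^{-k-1}z\left(\nu kz^2-\Big(3\nu+\frac{24}\Lambda+6N\Lambda\Big)z+\frac{24}\Lambda\right)\geq0,
\end{equation*}
provided $k=k(\nu,\Lambda)$ is large. Hence $\int w\psi\,dx$ is nondecreasing in time, and
$$\int w(t)\psi(t)\,dx\leq\ell^{-2k}\int_{B_\ell}w(t_0)\,dx.$$
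Take $t_0=0$, $\nu=1$, and $\beta:=2k(1,\Lambda)$. The right-hand side is at most $C\ell^N$. Letting $\ell\to0$, we find $w(t)=0$ in $\{|x|^2<-t\}$. For $t_0<0$ the right-hand side therefore vanishes for small $\ell$, whatever $\nu$ is. Letting $\nu\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
It suffices to find $R\geq M$ such that $|A_Rc|<b$ for all solutions in question. Indeed, then $0\leq W\leq2$, and the bound on $\mathcal N_1$ follows from (\ref{bdd:dissip}) with $\ell=R$ and from (\ref{bdd:H2}).

Suppose there is no such $R$. Then there are $R_n\to\infty$ and solutions $c_n$ for which $|A_{R_n}c_n|$ reaches $b$ for the first time at some $T_n>0$. After a translation and a change of sign, $c_n$ is defined on $[-T_n,0]$ and
\begin{equation*}
|A_{R_n}c_n|\leq b,\qquad A_{R_n}c_n(0,0)=b.
\end{equation*}
Let $\beta$ be given by Lemma \ref{lem:barrier} for
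\begin{equation*}
\Lambda:=\max\left\{4,\ g'(b),\ \frac2{g(b)-g(a)},\ \frac{2g(b)}{b-a}\right\}.
\end{equation*}

\noindent\textbf{Step 1: Choosing a scale.} For $\ell\geq R_n$, define
$$X_n(\ell):=\sup\big\{A_\ell A_{R_n}(b-c_n)(0,t):-\min\{T_n,\ell^2\}\leq t\leq0\big\}.$$
This is a continuous function with values in $[0,2]$, and $X_n(\ell)\geq b-a$ if $\ell^2\geq T_n$. Let $r_n\geq R_n$ maximize $\ell^{-\beta}X_n(\ell)$. Put
$$\lambda_n:=X_n(r_n)>0,\qquad\tau_n:=T_n/r_n^2,\qquad\varrho_n:=R_n/r_n,$$
and rescale by
\begin{equation*}
w_n(x,t):=\frac{b-c_n(r_nx,r_n^2t)}{\lambda_n},\qquad\xi_n(x,t):=\frac{g(b)-\mu_n(r_nx,r_n^2t)}{\lambda_n},\qquad W_n:=A_{\varrho_n}w_n\geq0.
\end{equation*}
For $t<-\tau_n$ we set $w_n(t):=w_n(-\tau_n)$ and $\xi_n(t):=0$, so that $\partial_tw_n=\Delta\xi_n$ for all $t<0$. The choice of $r_n$ means that
\begin{equation}\label{eqn:normal}
\sup_{-\ell^2\leq t\leq0}A_\ell W_n(0,t)\leq\ell^\beta\quad\text{for all }\ell\geq\varrho_n,\quad\text{with equality for }\ell=1.
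\end{equation}
Taking $\ell^2=1+\tau_n$ gives
\begin{equation}\label{bdd:lambda}
b-a\leq\lambda_n(1+\tau_n)^{\beta/2}.
\end{equation}

\noindent\textbf{Step 2: Compactness.} For $\ell\geq1+|x|$ we have $\phi_1(\cdot-x)\leq C\ell^N\phi_\ell$. Since $W_n\geq0$, (\ref{eqn:normal}) implies
$$A_1W_n(x,t)\leq C(1+|x|+|t|)^{\beta+N}.$$
Also $W_n\leq2/\lambda_n$. The relative energy at the initial time is at most $C$, and hence at most $C\lambda_n^2(1+\tau_n)^\beta$ by (\ref{bdd:lambda}). We integrate (\ref{bdd:dissip}) with $\ell=r_n$. The initial energy is damped by the factor $e^{-(t+\tau_n)/C}$, and $1+\tau_n\leq(1+|t|)(1+t+\tau_n)$ for $-\tau_n\le t\le0$. We obtain, for all $x$ and $t\leq0$,
\begin{equation}\label{bdd:growth}
\|w_n(t)\|_{x,K_1}^2+\int_{t-1}^t\|\xi_n\|_{x,K_1}^2+\|\nabla\xi_n\|_{x,K_1}^2\,ds\leq C\min\big\{\lambda_n^{-2},(1+|x|+|t|)^{2\beta+2N}\big\}.
\end{equation}

Along a subsequence, $\lambda_n\to\lambda\in[0,2]$, $\tau_n\to\tau\in[0,\infty]$, and $\varrho_n\to\varrho\in[0,1]$. From now on, $w$, $\xi$, and $W$ denote the following limits. By (\ref{bdd:growth}) and the Arzel\`a-Ascoli theorem, we may assume that $\xi_n\rightharpoonup\xi$ locally in $L^2_tH^1_x$, and that $w_n(t)\rightharpoonup w(t)$ in $L^2_{\rm loc}$, locally uniformly in $t\leq0$. As the growth in (\ref{bdd:growth}) is polynomial, the averages $A_\ell w_n$ and $A_\ell W_n$ converge locally uniformly for each $\ell>0$.

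Let $W:=A_\varrho w$, where $A_0$ is the identity. Then $\partial_tw=\Delta\xi$ and $W\geq0$. The equality in (\ref{eqn:normal}) shows that $W\not\equiv0$. Moreover,
\begin{equation}\label{eqn:vanish}
W(0,0)=0\ \text{ if }\varrho>0,\qquad A_\ell w(0,0)\leq\ell^\beta\ \text{ for all }\ell>0\text{ if }\varrho=0.
\end{equation}
If $\tau<\infty$, then $\lambda>0$ by (\ref{bdd:lambda}), and the hypothesis on the initial data gives
\begin{equation}\label{bdd:initial}
\lambda w(t)\geq b-a\qquad\text{for }t\leq-\tau.
\end{equation}
In view of (\ref{eqn:vanish}), this excludes $\tau=0$.

\vspace{0.5em}
\noindent\textbf{Step 3: The limit equation.} The functions $\vartheta_n(z):=\lambda_n^{-1}(b-\gamma(g(b)-\lambda_nz))$ are nondecreasing and $4$-Lipschitz, and they vanish at $0$. They converge locally uniformly to a function $\vartheta$. If $\lambda>0$ it is given by the same formula, and if $\lambda=0$ then $\vartheta(z)=z/g'(b)$.

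Let $Q\subset\R^N\times(-\tau,0]$ be compact and $\ell\in(0,1)$. For large $n$, (\ref{bdd:relation}) at scale $\ell r_n$, together with (\ref{bdd:scales}), (\ref{bdd:average}), and (\ref{bdd:growth}), gives
$$\big\|\min\{A_\ell w_n,(b-a)/\lambda_n\}-\vartheta_n(\xi_n)\big\|_{L^2(Q)}\leq C(Q)\,\ell.$$
Letting $n\to\infty$ and then $\ell\to0$, we see that $\vartheta_n(\xi_n)$ converges strongly in $L^2(Q)$ to $\min\{w,(b-a)/\lambda\}$, where $(b-a)/0:=\infty$. We may thus pass to the limit in
$$\int_Q(\vartheta_n(\xi_n)-\vartheta_n(z))(\xi_n-z)\geq0,\qquad z\in L^2(Q).$$
Minty's argument gives
\begin{equation}\label{eqn:limit}
\vartheta(\xi)=\min\{w,(b-a)/\lambda\}\qquad\text{a.e. in }\R^N\times(-\tau,0).
\end{equation}

\noindent\textbf{Step 4: The case $\boldsymbol{\lambda=0}$.} Here $\tau=\infty$ and $\xi=g'(b)w$. Thus $W$ is a nonnegative solution of a heat equation, with polynomial growth, and $W(0,0)=0$ by (\ref{eqn:vanish}). Representing $W(0,0)$ by the heat kernel, we find $W\equiv0$. This is a contradiction.

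\vspace{0.5em}
\noindent\textbf{Step 5: The case $\boldsymbol{\lambda>0}$.} Put $u:=b-\lambda w$ and $m:=g(b)-\lambda\xi$. Then $\partial_tu=\Delta m$, $|u|\leq1$, and $|A_\varrho u|\leq b$. By (\ref{eqn:limit}), and by the same argument applied to $-c_n$,
\begin{equation}\label{eqn:graph}
\max\{u,a\}=\gamma(m),\qquad\max\{-u,a\}=\gamma(-m)\qquad\text{a.e. in }\R^N\times(-\tau,0).
\end{equation}

We \textbf{claim} that $|u|\leq b$. This is clear if $\varrho=0$, so let $\varrho>0$. Fix $k\in(b,1)$ and define
$$p:=(m-g(k))_+,\qquad H(s):=\int_k^{\max\{s,k\}}(g(z)-g(k))\,dz.$$
The function $H$ is convex. By (\ref{eqn:graph}) and (\ref{bdd:slope}), $H'(u)=p$ and $0\leq H(u)\leq4p^2$. For $t<-\tau$ both $p$ and $H(u)$ vanish, by (\ref{bdd:initial}), so these relations hold for a.e. $t<0$. Next,
$$k-b\leq A_\varrho(k-u)\leq2A_\varrho1_{\{p=0\}}.$$
Thus (\ref{bdd:poincare}) at scale $\varrho$ and (\ref{bdd:scales}) give $\|p\|_{0,\rho}\leq C_1\|\nabla p\|_{0,\rho}$, with $C_1$ independent of $\rho\geq2$ and of $t$. We fix $\rho\geq\max\{2,2C_1\}$.

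Following Alt and Luckhaus \cite{AltL}, we start from
$$H(u(t))-H(u(t-h))\leq p(t)\big(u(t)-u(t-h)\big).$$
Multiply by $h^{-1}e^{\nu t}\phi_\rho$, where $\nu>0$, integrate over $\R^N\times(-\infty,0)$, and let $h\to0$. All integrals converge by (\ref{bdd:growth}). Since $H\geq0$, we obtain
\begin{equation*}
-\nu\int_{-\infty}^0e^{\nu t}\la H(u),1\ra\,dt\leq-\int_{-\infty}^0e^{\nu t}\la\nabla p+\Gamma p,\nabla p\ra\,dt\leq-\frac1{2C_1^2}\int_{-\infty}^0e^{\nu t}\|p\|^2\,dt.
\end{equation*}
For $\nu<1/(8C_1^2)$ this forces $p=0$, and hence $u\leq k$. Letting $k\to b$, and repeating the argument for $-u$, proves the claim.

Where $u>a$, relation (\ref{eqn:graph}) gives $m=g(u)$. Where $u\leq a$, it gives $-g(b)\leq m\leq g(a)$. In both cases $w\geq0$ and $w/\Lambda\leq\xi\leq\Lambda w$, by the choice of $\Lambda$. If $\varrho>0$, then (\ref{eqn:vanish}) implies $w(\cdot,0)=0$. So for every value of $\varrho$, Lemma \ref{lem:barrier} applies and gives $w\equiv0$. This contradicts $W\not\equiv0$ and completes the proof.
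\end{proof}

\end{document}
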